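\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}

\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\blacksquare$\par\medskip}
\newcommand{\pt}[1]{\par\noindent{\rm(#1)}\ }

\newcommand{\B}{{\cal B}}
\newcommand{\C}{{\cal C}}
\newcommand{\D}{{\cal D}}
\newcommand{\HH}{{\cal H}}
\newcommand{\K}{{\cal K}}
\newcommand{\PP}{{\cal P}}
\newcommand{\un}{{\bf 1}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Rep}{{\rm Rep}\,}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{\bf Kesten's Theorem for C$^*$-Tensor Categories\\ and Quantum Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Kesten proved that dividing a group by a normal subgroup leaves the
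spectral radius of a symmetric random walk unchanged exactly when the
subgroup is amenable. We prove the corresponding statement for an
arbitrary unitary tensor functor between rigid C$^*$-tensor
categories. In particular, a quotient $G/H$ of compact matrix quantum
groups is coamenable if and only if the character of one
self-conjugate generating representation has the same norm on $G$ and
on $H$. Neither quantum group has to be coamenable or of Kac type. It
follows that free products of tensor categories, as well as the free
unitary quantum groups, are recognized by a single norm. We also show
that a rigid C$^*$-tensor category is weakly amenable in the sense of
Hiai and Izumi if and only if the norm is additive on its fusion
matrices. This gives the converse to a theorem of Neshveyev and
Yamashita, and shows that weak amenability depends only on the fusion
rules.
\end{abstract}

\section*{Introduction}

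In \cite{K1,K2} Kesten proved three theorems on the spectral radius of
a symmetric generating random walk on a countable group. The radius
equals one if and only if the group is amenable. More generally, it is
unchanged by passing to the quotient by a normal subgroup $N$ if and
only if $N$ is amenable. Finally, for the simple random walk on a group
with $n\ge2$ given generators, it takes its smallest possible value
only when the generators are free.

The first theorem has been carried over to many non-commutative
settings, the role of the Markov operator being played by the matrix
$\Gamma_U$ of tensoring with an object $U$ of a tensor category. This
was done for subfactors by Popa \cite{P}, for C$^*$-tensor categories
and fusion algebras by Longo and Roberts \cite{LR} and by Hiai and
Izumi \cite{HI}, and for compact quantum groups by Skandalis and Banica
\cite{B2}, see also \cite{BMT,Ky}. There are versions for coideals
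\cite{AV} and for tensor functors \cite{NY}. In all these results the
norm of a fusion matrix is compared with a dimension. The second
theorem is of a different nature, since it compares two norms, neither
of which need be a dimension. The quantum counterpart of a quotient
group is a closed quantum subgroup $H$ of a compact quantum group $G$.
The counterpart of amenability of $N$ is coamenability of $G/H$, that
is, boundedness of the counit on the reduced algebra of functions on
$G/H$. This property was studied by Kalantar, Kasprzak, Skalski and
Vergnioux \cite{KKSV} in connection with Furstenberg boundaries, and
De~Ro \cite{DR} characterized it through the quantum hypergroup
$H\backslash G/H$. It clearly implies that the characters of $G$ keep
their norms when restricted to $H$. The problem is whether the equality
of the norms, which involves only multiplicities, forces
coamenability.

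A similar problem arises for weak amenability. A rigid C$^*$-tensor
category is called weakly amenable if the random walks on its simple
objects have a common invariant mean \cite{HI}. (The notion is
unrelated to the approximation property of the same name.) This is the
condition under which the Poisson boundary of the category has a
universal property \cite{NY}, and under which the Furstenberg--Hamana
boundary of a Drinfeld double has been identified with a Poisson
boundary \cite{HHN}. The transition probabilities of the walks involve
the intrinsic dimensions, and these are not determined by the fusion
rules. Neshveyev and Yamashita proved that weak amenability
nevertheless has a purely combinatorial consequence: the map
$U\mapsto\|\Gamma_U\|$ is a dimension function. For commutative fusion
algebras this is due to Yamagami \cite{Y}. The problem is whether this
consequence characterizes weak amenability.

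We solve both problems affirmatively. To our knowledge neither has been
solved before. We do not answer the question raised in
\cite[Section~5]{NY} of whether the theorem of Neshveyev and Yamashita
holds for fusion algebras that do not come from categories.

\smallskip

Let us describe the contents in more detail.

Section \ref{s1} fixes the notation and records the properties of the
conditional expectations attached to a tensor functor.

In Section \ref{s2} we define coamenability for an inclusion
$\C\subset\B$ of tensor categories and prove that it is equivalent to
the preservation of one spectral radius (Theorem \ref{main}). The
fusion operator of $\C$ is written as a sum of contractions indexed by
the edges of the fusion graph of $\B$. When the two norms agree, there
are vectors on which these contractions are nearly isometric. We then
look only at certain loops that are present at every vertex of the
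graph.

In Section \ref{s3} we show that a mean which is invariant with respect
to some dimension function is invariant with respect to the intrinsic
one. The proof uses a Doob transform of the Markov operators of
\cite{NY}. The ratio of the two transition kernels is harmonic for this
transform, so it can be cancelled on the boundary. We deduce that weak
amenability is equivalent to the identity
$\|\Gamma_{U\oplus V}\|=\|\Gamma_U\|+\|\Gamma_V\|$ (Theorem
\ref{weak}).

Section \ref{s4} contains the application to quantum subgroups and the
analogues of Kesten's third theorem. For example, a compact quantum
group generated by a representation $U$ of dimension at least two is a
free unitary quantum group with fundamental representation $U$ if and
only if $\|\chi_U+\chi_U^*\|=2\sqrt2$.

\section{C$^*$-Tensor Categories} \label{s1}

We refer to \cite{NT} for the basic facts on tensor categories and
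compact quantum groups. Inner products are linear in the first
variable.

\subsection{Fusion Operators} \label{s1.1}

Unless stated otherwise, a tensor category is a small strict rigid
C$^*$-tensor category with simple unit $\un$, with subobjects and
finite direct sums, and with at most countably many isomorphism classes
of simple objects. Let $\C$ be such a category. We write $\C(U,V)$ for
the space of morphisms from $U$ to $V$, and $\C(U)=\C(U,U)$. If $X$ is
simple, then $\C(X,U)$ is a Hilbert space with $(a,b)\iota=b^*a$.

Choose representatives $U_s$, $s\in I$, of the simple objects, with
$U_0=\un$, and put $N^t_{rs}=\dim\C(U_t,U_r\otimes U_s)$. For each
object $U$ we fix a standard solution $R_U\colon\un\to\bar U\otimes U$,
$\bar R_U\colon\un\to U\otimes\bar U$ of the conjugate equations. It
defines the intrinsic dimension $d(U)=\|R_U\|^2$, the trace $\Tr_U$ on
$\C(U)$, and the partial traces
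$$
(\Tr_U\otimes\iota)(T)=(R_U^*\otimes\iota)(\iota\otimes T)(R_U\otimes\iota),
\qquad
(\iota\otimes\Tr_U)(T)=(\iota\otimes\bar R_U^*)(T\otimes\iota)(\iota\otimes\bar R_U).
$$
A dimension function is a function $d'$ on the isomorphism classes of
objects which is additive, multiplicative, positive on non-zero
objects, and satisfies $d'(\bar U)=d'(U)$. We often replace $U_s$ by a
subscript $s$, so that $d_s=d(U_s)$.

Define an operator $\Gamma_U$ on $\ell^2(I)$ by
$$
\Gamma_U\delta_s=\sum_t\dim\C(U_t,U\otimes U_s)\delta_t.
$$
Then $\Gamma_{U\otimes V}=\Gamma_U\Gamma_V$ and
$\Gamma_U^*=\Gamma_{\bar U}$. By the Schur test
$\|\Gamma_U\|\le d'(U)$ for any dimension function $d'$. If equality
holds for all $U$, then $d'$ is called amenable. The operators of right
multiplication are bounded as well. They commute with $\Gamma_U$ and
have $\delta_0$ as a cyclic vector. Hence, for self-conjugate $U$,
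\begin{equation} \label{moments}
\|\Gamma_U\|=\lim_{n\to\infty}\big(\dim\C(\un,U^{\otimes2n})\big)^{1/2n}.
\end{equation}

For a probability measure $\mu$ on $I$ put
$\Gamma_\mu=\sum_s\mu(s)d_s^{-1}\Gamma_s$. Convolution of measures is
defined by $\delta_r*\delta_s=\sum_tN^t_{rs}\frac{d_t}{d_rd_s}\delta_t$,
so that $\Gamma_{\mu*\nu}=\Gamma_\mu\Gamma_\nu$. We call $\mu$
symmetric if $\mu(\bar s)=\mu(s)$, and generating if the supports of
the convolution powers $\mu^k$, $k\ge1$, cover $I$. If $\mu$ is
symmetric, then $\Gamma_\mu$ is a symmetric matrix with non-negative
entries. So $\|\Gamma_\mu\|$ is the supremum of $(\Gamma_\mu\xi,\xi)$
over the unit vectors $\xi\ge0$, and it belongs to the spectrum. If $U$
is a self-conjugate object generating $\C$, then
$\Gamma_U=d(U)\Gamma_\mu$ for a symmetric generating measure $\mu$.

\subsection{Inclusions and Conditional Expectations} \label{s1.2}

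Any unitary tensor functor $\C\to\B$ between tensor categories is
faithful, and up to equivalence we may regard it as an inclusion, see
\cite[Section 1.2]{NY}. So we consider objects of $\C$ as objects of
$\B$, with $\C(U,V)\subset\B(U,V)$. The symbols $d$ and $R_U$ will
always refer to $\C$. We do not assume that the inclusion preserves
intrinsic dimensions.

Let $X_v$, $v\in J$, be representatives of the simple objects of $\B$.
Denote by $\Gamma^\B_U$ the fusion operator of $U$ on $\ell^2(J)$, and
put $\Gamma^\B_\mu=\sum_s\mu(s)d_s^{-1}\Gamma^\B_s$. Applying
(\ref{moments}) to $\bar U\otimes U$, and using that the intrinsic
dimension can only decrease under an inclusion, we get
\begin{equation} \label{monotone}
\|\Gamma_U\|\le\|\Gamma^\B_U\|\le d(U).
\end{equation}

For $U\in\C$ define a functional on $\B(U)$ by
$\psi_U(T)=R_U^*(\iota\otimes T)R_U$. It is positive and faithful,
extends $\Tr_U$, and does not depend on the choice of a standard
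solution. Since $(\iota\otimes R_U\otimes\iota)R_V$ is part of a
standard solution for $U\otimes V$, we have
\begin{equation} \label{psiprod}
\psi_{U\otimes V}(S\otimes T)=\psi_U(S)\psi_V(T).
\end{equation}
The next lemma is a categorical form of averaging by the Haar state. It
is standard, but we include a proof, since the side on which one
tensors matters.

\begin{lem} \label{expect}
There is a unique family of linear projections
$E\colon\B(U,V)\to\C(U,V)$, $U,V\in\C$, such that
\pt{i} $E(STS')=SE(T)S'$ whenever $S$ and $S'$ are morphisms in $\C$;
\pt{ii} $E(\iota_W\otimes T)=\iota_W\otimes E(T)$ for $W\in\C$.

\noindent The maps $E\colon\B(U)\to\C(U)$ are positive and faithful. If
$U$ is simple in $\C$, then $E(T)=d(U)^{-1}\psi_U(T)\iota$.
\end{lem}

\begin{proof}
For $S\in\C(U,V)$ define $S^\vee$ by
$(\iota\otimes S)R_U=(S^\vee\otimes\iota)R_V$. As the solutions are
standard, $(S^*)^\vee=(S^\vee)^*$. Hence for $T\in\B(V,U)$ we have
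$$
\psi_U(TS)=R_U^*(S^\vee\otimes T)R_V=\psi_V(ST).
$$
Now for $T\in\B(U,V)$ let $E(T)$ be the unique element of $\C(U,V)$
such that $\Tr_U(SE(T))=\psi_U(ST)$ for all $S\in\C(V,U)$. The identity
above gives (i). If $T\in\B(U)$ is positive, then
$\Tr_U(S^*E(T)S)=\psi_U(S^*TS)\ge0$ for all $S\in\C(U)$, so
$E(T)\ge0$. Faithfulness and the formula for simple $U$ follow from
$\Tr_UE=\psi_U$. Property (ii) holds because
$$
\psi_{W\otimes U}(S(\iota\otimes T))=\psi_U\big((\Tr_W\otimes\iota)(S)T\big)
\quad\text{for}\quad S\in\C(W\otimes V,W\otimes U).
$$

For uniqueness, write
$T=(\bar R_U^*\otimes\iota)(\iota_U\otimes(\iota\otimes T)R_U)$.
Together with (i) and (ii) this shows that $E$ is determined by its
restrictions to the spaces $\B(\un,U_s)$. These must be zero for
$s\ne0$ and the identity for $s=0$.
\end{proof}

\subsection{Completely Positive Idempotents} \label{s1.3}

Let $\Phi$ be a unital completely positive idempotent map on a unital
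C$^*$-algebra $A$. By a theorem of Choi and Effros \cite{CE} we have
\begin{equation} \label{ce}
\Phi(ab)=\Phi(a\Phi(b))\quad\text{for}\quad a\in\Phi(A),\ b\in A,
\end{equation}
and the product $a\cdot b=\Phi(ab)$ turns $\Phi(A)$ into a
C$^*$-algebra. Its unit, norm and involution, and therefore its order,
are those inherited from $A$. In particular, if $a\in\Phi(A)$ and
$a\ge c1$ for some $c>0$, then $a$ is invertible with respect to the
new product.

\section{Coamenable Inclusions} \label{s2}

In this section $\C\subset\B$ is an arbitrary inclusion of tensor
categories.

\subsection{Spherical Functions}

Fix $v\in J$. For each $W\in\C$ and $a,b\in\B(X_v,W)$ introduce a
symbol $[a,b]$. Given a second symbol with $a',b'\in\B(X_v,W')$, put
\begin{equation} \label{inner}
([a,b],[a',b'])=b'^*E(a'a^*)b\in\B(X_v)={\mathbb C}.
\end{equation}
This kernel is positive semidefinite. Indeed, let
$a_i,b_i\in\B(X_v,W_i)$ and $\lambda_i\in{\mathbb C}$. Consider the
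canonical isometries $w_i\colon W_i\to\oplus_jW_j$ and set
\begin{equation} \label{sum}
a=\sum_iw_ia_i,\qquad b=\sum_i\lambda_iw_ib_i.
\end{equation}
Then
$\sum_{i,j}\bar\lambda_i\lambda_jb_i^*E(a_ia_j^*)b_j=b^*E(aa^*)b\ge0$.

Let $\K_v$ be the Hilbert space defined by this kernel, and let
$\K=\oplus_{v\in J}\K_v$. By (\ref{inner}) the vector $[a,b]$ is
antilinear in $a$, linear in $b$, and
\begin{equation} \label{balanced}
[a,Sb]=[S^*a,b]\quad\text{for morphisms $S$ in $\C$}.
\end{equation}
It follows that in the notation of (\ref{sum}) we have
$\sum_i\lambda_i[a_i,b_i]=[a,b]$. Thus the symbols form a dense
subspace of $\K_v$. Denote by $\K^s$ the closed span in $\K$ of the
symbols with $W=U_s$. By (\ref{inner}) and (\ref{balanced}) we have an
orthogonal decomposition $\K=\oplus_{s\in I}\K^s$.

For a closed subgroup $H$ of a compact group $G$, the vector $[a,b]$ is
the matrix valued spherical function $g\mapsto a^*W(g)b$. The following
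operators then multiply by a representation of $G$ and compress to one
$H$-type.

\begin{lem} \label{edge}
Let $U\in\C$ and $e,f\in\B(X_w,U\otimes X_v)$. There is an operator
$u(e,f)\colon\K_v\to\K_w$ of norm at most $\|e\|\,\|f\|$ such that
$$
u(e,f)[a,b]=[(\iota_U\otimes a)e,(\iota_U\otimes b)f].
$$
\end{lem}

\begin{proof}
With $a$ and $b$ as in (\ref{sum}), the proposed image of
$\sum_i\lambda_i[a_i,b_i]$ equals
$[(\iota\otimes a)e,(\iota\otimes b)f]$. Since $ee^*\le\|e\|^2\iota$,
Lemma \ref{expect} gives
$$
E\big((\iota\otimes a)ee^*(\iota\otimes a^*)\big)\le\|e\|^2\,\iota\otimes E(aa^*).
$$
So the square of the norm of this vector is at most
$\|e\|^2f^*(\iota\otimes b^*E(aa^*)b)f=\|e\|^2\|f\|^2\|[a,b]\|^2$.
\end{proof}

A morphism $\eta\in\B(\un,U)$ gives a morphism
$\eta\otimes\iota\in\B(X_v,U\otimes X_v)$ for every $v$. So for
$\eta,\eta'\in\B(\un,U)$ we obtain an operator on $\K$,
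$$
\pi(\eta,\eta')=\bigoplus_vu(\eta\otimes\iota,\eta'\otimes\iota),
\qquad
\pi(\eta,\eta')[a,b]=[\eta\otimes a,\eta'\otimes b].
$$
Its norm is at most $\|\eta\|\,\|\eta'\|$, and
$\pi(\eta,\eta')\pi(\theta,\theta')=\pi(\eta\otimes\theta,\eta'\otimes\theta')$.
These operators represent functions on the double coset space, cf.\
\cite{DR}.

\begin{defin}
The inclusion $\C\subset\B$ is called coamenable if there are unit
vectors $\zeta_n\in\K$ such that
$(\pi(\eta,\eta')\zeta_n,\zeta_n)\to\eta^*\eta'$ for all $U\in\C$ and
$\eta,\eta'\in\B(\un,U)$.
\end{defin}

Suppose $\C$ and $\B$ consist of the finite dimensional Hilbert spaces
graded by a discrete group $L$ and by its quotient $L/N$, respectively.
Then $\K=\ell^2(L)$ and $\pi$ is given by the left translations by $N$,
so the inclusion is coamenable if and only if $N$ is amenable. In
Section \ref{s4} we will see that $\Rep G\subset\Rep H$ is coamenable
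if and only if $G/H$ is.

\begin{thm} \label{main}
Let $\mu$ be a symmetric generating probability measure on $I$. The
following conditions are equivalent:
\pt{i} the inclusion $\C\subset\B$ is coamenable;
\pt{ii} $\|\Gamma_U\|=\|\Gamma^\B_U\|$ for all $U\in\C$;
\pt{iii} $\|\Gamma_\mu\|=\|\Gamma^\B_\mu\|$.
\end{thm}

For the proof we put
$$
n_U=\dim\B(\un,U),\qquad\Lambda_U=\sum_i\pi(\eta_i,\eta_i),
$$
where $\{\eta_i\}_i$ is an orthonormal basis of $\B(\un,U)$. The
operator $\Lambda_U$ does not depend on the basis. By (\ref{balanced})
it depends only on the isomorphism class of $U$ in $\C$ and is additive
in $U$. We shall estimate it from above and from below.

\subsection{The Upper Estimate}

\begin{lem} \label{upper}
If $U$ is self-conjugate, then $\Lambda_U$ is self-adjoint and
$\|\Lambda_U\|\le\|\Gamma_U\|$.
\end{lem}

\begin{proof}
Let $\eta\in\B(\un,U)$ and $\theta'\in\B(\un,\bar U)$. Put
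$\theta=(\iota\otimes\eta^*)R_U$ and
$\eta'=(\theta'^*\otimes\iota)R_U$. Take symbols $[a,b]$ and $[a',b']$
in $\K_v$ and write $x=a'a^*$. By Lemma \ref{expect},
$$
E(\theta\otimes x)=(\iota_{\bar U}\otimes E(\eta^*\otimes x))(R_U\otimes\iota).
$$
Therefore
$$
([a,b],\pi(\theta,\theta')[a',b'])
=(\theta'^*\otimes b'^*)E(\theta\otimes x)b
=b'^*E(\eta^*\otimes x)(\eta'\otimes b)
=(\pi(\eta,\eta')[a,b],[a',b']),
$$
that is, $\pi(\eta,\eta')^*=\pi(\theta,\theta')$. The pairing between
$\B(\un,\bar U)$ and $\B(\un,U)$ defined by $R_U$ is non-degenerate. By
the singular value decomposition there are orthonormal bases
$\{\theta_i\}_i$ and $\{\eta_i\}_i$ of these spaces such that
$(\theta_i\otimes\eta_j)^*R_U=\lambda_i\delta_{ij}$ with $\lambda_i>0$.
Taking $\eta=\eta_i$ and $\theta'=\theta_i$, we get
$\theta=\lambda_i\theta_i$ and $\eta'=\lambda_i\eta_i$. Thus
$\pi(\eta_i,\eta_i)^*=\pi(\theta_i,\theta_i)$, and
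$\Lambda_U^*=\Lambda_{\bar U}=\Lambda_U$.

Now fix $\zeta=[a,b]$ with $a,b\in\B(X_v,W)$. On
$\B(\un,U^{\otimes n})$ consider the sesquilinear form
$$
B(\eta,\eta')=(\pi(\eta,\eta')\zeta,\zeta)=b^*E(\eta^*\otimes aa^*)(\eta'\otimes b).
$$
Its norm is at most $\|\zeta\|^2$. It depends on $\eta$ only through
$E(\eta^*\otimes aa^*)$, so its rank is at most
$$
\dim\C(U^{\otimes n}\otimes W,W)=(\Gamma_U^n\Gamma_W\delta_0,\Gamma_W\delta_0)
\le\|\Gamma_U\|^n\dim\C(W).
$$
The number $(\Lambda_U^n\zeta,\zeta)$ is the sum of $B(\eta,\eta)$ over
the orthonormal family of vectors
$\eta=\eta_{i_1}\otimes\dots\otimes\eta_{i_n}$. It is therefore bounded
by the trace norm of $B$, whence
$$
|(\Lambda_U^n\zeta,\zeta)|\le\|\zeta\|^2\|\Gamma_U\|^n\dim\C(W)\quad\text{for all }n.
$$
So the spectral measure of $\Lambda_U$ defined by $\zeta$ is supported
in $[-\|\Gamma_U\|,\|\Gamma_U\|]$. Since such vectors $\zeta$ span a
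dense subspace of $\K$, the result follows.
\end{proof}

\subsection{Comparison of the Fusion Operators}

For $\zeta=(\zeta_v)_v\in\K$ define $|\zeta|\in\ell^2(J)$ by
$|\zeta|(v)=\|\zeta_v\|$. For groups, the passage from $\zeta$ to
$|\zeta|$ is the majorization principle of Herz \cite{H}. The next
proposition bounds from below what is lost in this passage. That closed
paths in the quotient graph are responsible for a loss is also the idea
behind the arguments for groups in \cite{K1,AGV}.

\begin{prop} \label{key}
There is an isometry $\Psi\colon\ell^2(I)\to\K$ such that for any
$U\in\C$, any unit vector $\xi\in\ell^2(I)$ and $\zeta=\Psi\xi$ we have
$$
0\le n_U-\re(\Lambda_U\zeta,\zeta)\le(\Gamma^\B_U|\zeta|,|\zeta|)-\re(\Gamma_U\xi,\xi).
$$
\end{prop}

\begin{proof}
For $W\in\C$ put $c(W)=\sum_v\sum_a[a,a]$, where $a$ runs through an
orthonormal basis of $\B(X_v,W)$. The sum is finite and independent of
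the bases. Choosing them compatible with a decomposition of $W$ in $\C$
and using (\ref{balanced}), we see that
$c(W)=\sum_s\dim\C(U_s,W)c(U_s)$.

Define $\Psi\delta_s=c(U_s)\in\K^s$. For $a,a'\in\B(X_v,U_s)$ the
morphism $E(a'a^*)$ is a scalar, so
$$
\|c(U_s)\|^2=\sum_v\sum_{a,a'}E(a'a^*)\,a'^*a=E\Big(\sum_v\sum_aaa^*\Big)=1.
$$
Hence $\Psi$ is an isometry.

For all $v,w\in J$ choose an orthonormal basis ${\cal E}_{wv}$ of
$\B(X_w,U\otimes X_v)$. Its cardinality is the matrix coefficient
$(\Gamma^\B_U\delta_v,\delta_w)$. We may assume that ${\cal E}_{vv}$
contains the $n_U$ vectors $\eta_i\otimes\iota$, where $\{\eta_i\}_i$
is an orthonormal basis of $\B(\un,U)$. For fixed $w$, the morphisms
$(\iota\otimes a)e$, with $v\in J$, $e\in{\cal E}_{wv}$ and $a$ in an
orthonormal basis of $\B(X_v,U_s)$, form an orthonormal basis of
$\B(X_w,U\otimes U_s)$. This means that
$$
\sum_{v,w}\sum_{e\in{\cal E}_{wv}}u(e,e)c(U_s)_v=c(U\otimes U_s)=\Psi\Gamma_U\delta_s.
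$$

By continuity it suffices to prove the inequalities for finitely
supported $\xi$. Then $\zeta$ has finitely many non-zero components
$\zeta_v$, and the last identity gives
$$
(\Gamma^\B_U|\zeta|,|\zeta|)-\re(\Gamma_U\xi,\xi)
=\sum_{v,w}\sum_{e\in{\cal E}_{wv}}
\Big(\|\zeta_v\|\,\|\zeta_w\|-\re(u(e,e)\zeta_v,\zeta_w)\Big).
$$
By Lemma \ref{edge} every term on the right is non-negative. The terms
with $w=v$ and $e=\eta_i\otimes\iota$ add up to
$n_U-\re(\Lambda_U\zeta,\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i). Then $(\Lambda_V\zeta_n,\zeta_n)\to n_V$ for all $V$. If
$U$ is self-conjugate, Lemma \ref{upper} applied to $V=U^{\otimes2k}$
yields $\dim\B(\un,U^{\otimes2k})\le\|\Gamma_U\|^{2k}$. By
(\ref{moments}) for $\B$ and by (\ref{monotone}) we get
$\|\Gamma^\B_U\|=\|\Gamma_U\|$. For general $U$ we apply this to
$\bar U\otimes U$. So (ii) holds.

By homogeneity, (ii) gives the equality of the norms for all finite
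linear combinations of simple objects with non-negative rational
coefficients. By (\ref{monotone}) we can pass to the limit and obtain
(iii).

Assume (iii) and let $r=\|\Gamma_\mu\|$. The measure
$\nu=\sum_{k\ge1}2^{-k}\mu^k$ is symmetric and has full support. Since
$r$ lies in the spectrum of $\Gamma_\mu$, we have
$\|\Gamma^\B_\nu\|\le\sum_k2^{-k}r^k=\|\Gamma_\nu\|$. Take unit vectors
$\xi_n$ with $(\Gamma_\nu\xi_n,\xi_n)\to\|\Gamma_\nu\|$ and put
$\zeta_n=\Psi\xi_n$. By Proposition~\ref{key},
$$
\sum_s\frac{\nu(s)}{d_s}\big(n_s-\re(\Lambda_s\zeta_n,\zeta_n)\big)
\le\|\Gamma^\B_\nu\|-(\Gamma_\nu\xi_n,\xi_n)
\le\|\Gamma_\nu\|-(\Gamma_\nu\xi_n,\xi_n)\to0,
$$
and all the terms on the left are non-negative. Thus
$\re(\Lambda_U\zeta_n,\zeta_n)\to n_U$ for simple $U$, and by
additivity for all $U$. Any unit vector $\eta\in\B(\un,U)$ belongs to
an orthonormal basis, and $\Lambda_U$ is the sum of the $n_U$
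contractions defined by this basis. Hence
$(\pi(\eta,\eta)\zeta_n,\zeta_n)\to1$. Now (i) follows by polarization.
\end{proof}

Proposition \ref{key} also has a quantitative consequence: for
self-conjugate $U$ and all $k\ge1$,
$$
\|\Gamma^\B_U\|^k-\|\Gamma_U\|^k\ge\dim\B(\un,U^{\otimes k})-\|\Lambda_{U^{\otimes k}}\|.
$$

\section{Weak Amenability} \label{s3}

Let $d'$ be a dimension function on a tensor category $\C$. We say that
a state $m$ on $\ell^\infty(I)$ is a $d'$-invariant mean if
$$
m\Big(s\mapsto\sum_tN^t_{sr}\frac{d'_t}{d'_sd'_r}f(t)\Big)=m(f)
\quad\text{for all }r\in I\text{ and }f\in\ell^\infty(I).
$$
This is invariance on the right. Invariance on the left is defined with
$N^t_{rs}$ in place of $N^t_{sr}$, and the involution $s\mapsto\bar s$
exchanges the two notions. Following \cite{HI}, we call $d'$ weakly
amenable if a $d'$-invariant mean exists. The category is called weakly
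amenable if its intrinsic dimension function $d$ is.

\begin{thm} \label{weak}
For a tensor category $\C$ the following conditions are equivalent:
\pt{i} $\C$ is weakly amenable;
\pt{ii} $\C$ has an amenable dimension function;
\pt{iii} $\|\Gamma_{U\oplus V}\|=\|\Gamma_U\|+\|\Gamma_V\|$ for all
$U,V\in\C$;
\pt{iv} $\C$ has a weakly amenable dimension function.

\noindent In particular, weak amenability depends only on the fusion
rules.
\end{thm}

The implication (i)$\Rightarrow$(ii) is \cite[Theorem 5.1]{NY}. The new
part is (iv)$\Rightarrow$(i), which we prove in a stronger form.

\begin{thm} \label{means}
For any dimension function $d'$ on $\C$, every $d'$-invariant mean is
$d$-invariant.
\end{thm}

\subsection{The Doob Transform}

We use the following category from \cite[Section 2]{NY}. Let
$\hat\C(U,V)$ be the space of uniformly bounded families
$\eta=(\eta_X)_X$ of morphisms $\eta_X\colon X\otimes U\to X\otimes V$
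which are natural in $X$. Such a family is determined by the morphisms
$\eta_{U_s}$, and these are arbitrary apart from boundedness.
Composition and involution are defined pointwise, and
$$
(\eta\otimes\iota_W)_X=\eta_X\otimes\iota_W,\qquad(\iota_W\otimes\eta)_X=\eta_{X\otimes W}.
$$
This makes $\hat\C$ a strict C$^*$-tensor category. Its unit is in
general not simple, as $\hat\C(\un)=\ell^\infty(I)$. A morphism $T$ in
$\C$ is identified with the family $(\iota_X\otimes T)_X$.

Fix a dimension function $d'$. Let $h=(h_X)_X$, $h_X\in\C(X)$, be the
natural family such that $h_{U_s}=d'_s/d_s$. It is positive and
invertible, but need not be bounded. We have $\Tr_X(h_X)=d'(X)$. Hence
\begin{equation} \label{eigen}
(\Tr_Z\otimes\iota)(h_{Z\otimes X})=d'(Z)h_X=(\iota\otimes\Tr_Z)(h_{X\otimes Z}),
\end{equation}
as one checks by applying $\Tr_X$ for simple $X$. By naturality
$h_X\otimes\iota$ commutes with $\eta_X$ for any $\eta$ in $\hat\C$.
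For a non-zero object $Z$ define an operator $Q_Z$ on $\hat\C(U,V)$ by
$$
Q_Z(\eta)_X=\frac1{d'(Z)}(h_X^{-1}\otimes\iota)(\Tr_Z\otimes\iota)
\big((h_{Z\otimes X}\otimes\iota)\eta_{Z\otimes X}\big).
$$
For $d'=d$ these are the Markov operators of \cite{NY}, and in general
they are the Doob transforms of those operators by $h$. By
(\ref{eigen}) the maps $Q_Z$ are unital and completely positive on
$\hat\C(U)$. They commute with composition with morphisms in $\C$, and
$Q_Z(\eta\otimes\iota)=Q_Z(\eta)\otimes\iota$. The definition also
gives
\begin{equation} \label{semigroup}
Q_rQ_s=Q_{U_s\otimes U_r}=\sum_tN^t_{sr}\frac{d'_t}{d'_sd'_r}Q_t,
\qquad Q_s(\eta)_\un=\frac1{d_s}(\Tr_s\otimes\iota)(\eta_{U_s}).
\end{equation}
Note that the second expression does not involve $d'$.

We call $\eta$ harmonic if $Q_s(\eta)=\eta$ for all $s\in I$, and
denote the space of harmonic elements of $\hat\C(U,V)$ by $\HH(U,V)$.
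For $f\in\ell^\infty(I)$ we have $Q_s(f)_\un=f(s)$, so
$\HH(\un)={\mathbb C}$.

In general $Q_Z$ does not commute with tensoring on the left. The
defect is measured by the families $y_U$ defined by
$$
(y_U)_X=h_{X\otimes U}(h_X^{-1}\otimes\iota_U).
$$

\begin{lem} \label{cocycle}
For any non-zero object $U$ we have
\pt{i} $c^{-1}\le y_U\le c$, where $c=d(U)d'(U)$;
\pt{ii} $Q_Z\big((y_U\otimes\iota)(\iota_U\otimes\eta)\big)
=(y_U\otimes\iota)(\iota_U\otimes Q_Z(\eta))$ for any morphism $\eta$
in $\hat\C$.

\noindent In particular, $y_U\in\HH(U)$.
\end{lem}

\begin{proof}
On the isotypic component of $U_s\otimes U$ of type $U_t$, the morphism
$(y_U)_{U_s}$ is the scalar $d'_td_s/(d'_sd_t)$. If this component is
non-zero, then also $U_s\subset U_t\otimes\bar U$. So $d'_t/d'_s$ lies
between $d'(U)^{-1}$ and $d'(U)$, and similarly for $d$. This proves
(i).

Both sides of (ii), evaluated at $X$, are equal to
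$$
\frac1{d'(Z)}(h_X^{-1}\otimes\iota)(\Tr_Z\otimes\iota)
\big((h_{Z\otimes X\otimes U}\otimes\iota)\eta_{Z\otimes X\otimes U}\big).
$$
The last assertion is the case $\eta=\iota_\un$.
\end{proof}

\subsection{Invariant Means}

Suppose $m$ is a $d'$-invariant mean. For $\eta\in\hat\C(U,V)$ put
$$
\Phi(\eta)_X=m\big(s\mapsto Q_s(\eta)_X\big).
$$
Here $m$ is applied to a bounded function with values in the finite
dimensional space $\C(X\otimes U,X\otimes V)$. The first identity in
(\ref{semigroup}) and the invariance of $m$ give $Q_r\Phi=\Phi$, and
$\Phi$ is the identity on harmonic elements. So $\Phi$ is an idempotent
with image $\HH(U,V)$. On $\hat\C(U)$ it is unital and completely
positive. As in the theory of non-commutative Poisson boundaries
\cite{I}, we equip $\HH(U)$ with the Choi--Effros product
$\eta\cdot\eta'=\Phi(\eta\eta')$.

For $f\in\ell^\infty(I)$ the function $\Phi(f)$ is constant, and
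evaluating it at $\un$ we get $\Phi(f)=m(f)$. Moreover, by (\ref{ce})
and Lemma \ref{cocycle}(ii),
\begin{equation} \label{cancel}
(y_U\otimes\iota)\cdot\Phi(\iota_U\otimes\eta)
=\Phi\big((y_U\otimes\iota)(\iota_U\otimes\eta)\big)
=(y_U\otimes\iota)(\iota_U\otimes\Phi(\eta)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{means}]
For $f\in\ell^\infty(I)$, identity (\ref{cancel}) reads
$y_U\cdot\Phi(\iota_U\otimes f)=m(f)y_U$. By Lemma \ref{cocycle}(i) and
Subsection \ref{s1.3}, the element $y_U$ is invertible in the
C$^*$-algebra $\HH(U)$. Hence
$$
\Phi(\iota_U\otimes f)=m(f)\iota_U.
$$
Take $U=U_r$, evaluate at $\un$ and apply $d_r^{-1}\Tr_r$. By the
second identity in (\ref{semigroup}) the result is
$$
m(f)=m\Big(s\mapsto\frac{\Tr_{U_s\otimes U_r}(f_{U_s\otimes U_r})}{d_sd_r}\Big)
=m\Big(s\mapsto\sum_tN^t_{sr}\frac{d_t}{d_sd_r}f(t)\Big),
$$
so $m$ is $d$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
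As already mentioned, (i) implies (ii) by \cite[Theorem 5.1]{NY}.
Clearly (ii) implies (iii), and (iv) implies (i) by Theorem
\ref{means}.

Assume (iii) and put $d'(U)=\|\Gamma_U\|$. Let $\mu$ be a symmetric
probability measure with full support. By rational approximation,
$\|\Gamma_\mu\|=\sum_s\mu(s)d_s^{-1}d'_s$. Choose unit vectors
$\xi_n\ge0$ with $(\Gamma_\mu\xi_n,\xi_n)\to\|\Gamma_\mu\|$. Then
$(\Gamma_s\xi_n,\xi_n)\to\|\Gamma_s\|$ for every $s$, and consequently
$\|\Gamma_U\xi_n-d'(U)\xi_n\|\to0$ for every $U$. It follows that $d'$
is multiplicative, so it is an amenable dimension function.

That $d'$ is then weakly amenable is known \cite[Proposition 4.2]{HI},
and can be seen as follows. Put $g_n(s)=\xi_n(s)/d'_s$. For each
$r\in I$ we have
$$
\sum_{s,t}N^t_{rs}d'_sd'_t\,(g_n(s)\mp g_n(t))^2=2d'_r\mp2(\Gamma_r\xi_n,\xi_n).
$$
By the Cauchy--Schwarz inequality
$\sum_{s,t}N^t_{rs}d'_sd'_t\,|g_n(s)^2-g_n(t)^2|\to0$. Hence any
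weak$^*$ cluster point of the probability measures $\xi_n^2$ is a left
invariant mean for $d'$. Thus (iv) holds.
\end{proof}

Although Theorem \ref{means} refers only to multiplicities and
dimensions, it fails for abstract fusion algebras. Let $x_0=1,x_1,\dots$
be the irreducible characters of $SU(2)$, and adjoin a commuting
element $z$ with $z^2=1+x_1z$. We get a fusion algebra with
self-conjugate basis $\{x_n,x_nz\}_n$. For each $\delta\ge2$ it has a
dimension function with $x_1\mapsto\delta$ and $z\mapsto\tau$, where
$\tau>0$ and $\tau^2=1+\delta\tau$. Invariant means exist by the
Markov--Kakutani theorem. Invariance under $z$ forces such a mean to
give the set $\{x_n\}_n$ the mass $(1+\tau^2)^{-1}$, which depends on
$\delta$. So this fusion algebra does not come from a tensor category.

\subsection{Realization of Dimension Functions}

The same construction shows that a weakly amenable dimension function
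always has a categorical origin. For $d'=d$ we have $y_U=\iota$, and
the category below is a version of the Poisson boundary of \cite{NY}.

\begin{prop} \label{realize}
Let $d'$ be a weakly amenable dimension function on $\C$. Then there
are an inclusion $\C\subset\PP$ of tensor categories and positive
invertible elements $y_U\in\PP(U)$, natural in $U\in\C$, such that
$$
y_{U\otimes V}=y_U\otimes y_V\quad\text{and}\quad d'(U)=\bar R_U^*(y_U\otimes\iota)\bar R_U.
$$
\end{prop}

\begin{proof}
Fix a $d'$-invariant mean and the corresponding maps $\Phi$. Applying
Subsection \ref{s1.3} to direct sums, we see that the spaces $\HH(U,V)$
form a C$^*$-category under the Choi--Effros product, and that
(\ref{cancel}) holds for all morphisms $\eta$. Let $\D\subset\hat\C$ be
the C$^*$-subcategory generated by the harmonic elements under the
pointwise product. By (\ref{ce}), $\Phi\colon\D\to\HH$ is a surjective
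$*$-functor.

Both $\D$ and the kernel of this functor are stable under
$\eta\mapsto\eta\otimes\iota_U$. If $\eta$ is harmonic, then so is
$(y_U\otimes\iota)(\iota_U\otimes\eta)$ by Lemma \ref{cocycle}(ii).
Since $(y_U\otimes\iota)^{-1}$ lies in $\D$, so does
$\iota_U\otimes\eta$. Hence $\D$ is stable under tensoring on the left.
By (\ref{cancel}) and the invertibility of $y_U\otimes\iota$, the same
is true for the kernel. So the tensor product of $\D$ descends to
$\HH$. The unit of $\HH$ is simple, and $\HH$ contains $\C$. Let $\PP$
be the completion of $\HH$ with respect to subobjects. It is rigid,
since subobjects of objects with conjugates have conjugates.

The required properties of $y_U$ hold already in $\D$. Naturality and
multiplicativity are immediate from the definition, and the formula for
$d'(U)$ is the second equality in (\ref{eigen}).
\end{proof}

If the fusion rules are commutative, then every dimension function is
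weakly amenable, so the proposition applies to all of them.

\section{Quantum Subgroups and Free Products} \label{s4}

Let $G$ be a compact quantum group with at most countably many classes
of irreducible representations. We denote by ${\mathbb C}[G]$ its Hopf
$*$-algebra, by $\varphi_G$ the Haar state, and by $C(G)$ the
{\it reduced} C$^*$-algebra. A representation is a unitary
$U\in B(H_U)\otimes{\mathbb C}[G]$ with
$(\iota\otimes\Delta)(U)=U_{12}U_{13}$, where $\dim H_U<\infty$. The
tensor product of $U$ and $V$ is $U_{13}V_{23}$. We write
$U_{\xi,\eta}=(\xi^*\otimes1)U(\eta\otimes1)$ for the matrix
coefficients and $\chi_U$ for the character. Since $\varphi_G$ is
faithful on $C(G)$ and $\varphi_G(\chi_U)$ is the dimension of the
space of invariant vectors, (\ref{moments}) gives
$\|\chi_U\|_{C(G)}=\|\Gamma_U\|$.

A closed quantum subgroup $H$ is given by a surjective homomorphism
${\mathbb C}[G]\to{\mathbb C}[H]$ of Hopf $*$-algebras, which we
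suppress in the notation. The algebra ${\mathbb C}[G/H]$ is spanned by
the elements $U_{\xi,\eta}$ with $H$-invariant $\eta$. The quotient
$G/H$ is called coamenable if the counit $\varepsilon$ is bounded on
${\mathbb C}[G/H]$ with respect to the norm of $C(G)$ \cite{KKSV}.

\begin{thm} \label{quotient}
For a closed quantum subgroup $H$ of $G$ the following conditions are
equivalent:
\pt{i} $G/H$ is coamenable;
\pt{ii} the restriction map extends to a $*$-homomorphism
$C(G)\to C(H)$;
\pt{iii} $\|\chi_U\|_{C(G)}=\|\chi_U\|_{C(H)}$ for all representations
$U$ of $G$;
\pt{iv} the inclusion $\Rep G\subset\Rep H$ is coamenable.

\noindent If $G$ is generated by a self-conjugate representation, it is
enough to check {\rm(iii)} for this one representation.
\end{thm}

The equivalence of (i) and (ii) is due to \cite{KKSV}. For trivial $H$
the theorem is the criterion of Skandalis and Banica, and for duals of
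discrete groups it is Kesten's theorem on normal subgroups.

For the second result, let $\C_1$ and $\C_2$ be full tensor
subcategories of a tensor category $\C$. By a letter we mean the class
of a non-trivial simple object of $\C_1$ or $\C_2$. A word is a tensor
product of letters taken alternately from the two subcategories, the
empty word being $\un$. We say that $\C$ is the free product of $\C_1$
and $\C_2$ if the words are simple, pairwise non-isomorphic, and
exhaust $I$.

\begin{thm} \label{free}
Let $\C$ be the free product of non-trivial subcategories $\C_1$ and
$\C_2$ which do not both have the fusion rules of
${\mathbb Z}/2{\mathbb Z}$. Let $\mu$ be a symmetric generating
probability measure on $I$. Then an inclusion $\C\subset\B$ is full if
and only if $\|\Gamma_\mu\|=\|\Gamma^\B_\mu\|$.
\end{thm}

\subsection{Coamenable Quotients}

\begin{proof}[Proof of Theorem \ref{quotient}]
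The map $E_H=(\iota\otimes\varphi_H)\Delta$ sends ${\mathbb C}[G]$ onto
${\mathbb C}[G/H]$. Like convolution with any state on
${\mathbb C}[G]$, it is contractive for the reduced norm. So if (i)
holds, then $\varphi_H=\varepsilon E_H$ is bounded on $C(G)$, and its
GNS representation gives (ii). Condition (ii) implies (iii) by
(\ref{monotone}). The equivalence of (iii) and (iv), as well as the
last assertion, is Theorem \ref{main}.

It remains to deduce (i) from (iv). By the uniqueness in Lemma
\ref{expect},
$$
E(T)=(\iota\otimes\varphi_G)\big(W'^*(T\otimes1)W\big)
$$
for any $H$-intertwiner $T\colon H_W\to H_{W'}$. Let $H_v$ be the space
of the representation $X_v$ of $H$, fix a unit vector $\xi_v\in H_v$,
and let $\Omega\in L^2(G)$ be the cyclic vector. By (\ref{inner}) the
formula
$$
[a,b]\mapsto(a^*\otimes1)W(b\xi_v\otimes\Omega)
$$
defines an isometry $\K_v\to H_v\otimes L^2(G)$. It intertwines
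$\pi(\eta,\eta')$ with $1\otimes U_{\eta,\eta'}$ for all $H$-invariant
vectors $\eta,\eta'\in H_U$. So the vectors $\zeta_n$ given by (iv)
define states on $C(G)$, and any weak$^*$ cluster point $\omega$ of
these states satisfies $\omega(U_{\eta,\eta})=\|\eta\|^2$. As
$(\iota\otimes\omega)(U)$ is a contraction, it must fix every
$H$-invariant vector $\eta$. Thus
$\omega(U_{\xi,\eta})=\varepsilon(U_{\xi,\eta})$ for all $\xi$, that
is, $\omega=\varepsilon$ on ${\mathbb C}[G/H]$.
\end{proof}

Recall from \cite{S} that $G$ has a largest closed quantum subgroup $K$
of Kac type, and that every tracial state on ${\mathbb C}[G]$ factors
through ${\mathbb C}[K]$.

\begin{cor} \label{traces}
Assume $G$ is generated by a self-conjugate representation $U$.
\pt{i} $C(G)$ has a tracial state if and only if
$\|\chi_U\|_{C(G)}=\|\chi_U\|_{C(K)}$.
\pt{ii} If $C(G)$ is simple, then $\|\chi_U\|_{C(G)}<\|\chi_U\|_{C(H)}$
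for every proper closed quantum subgroup $H$.
\end{cor}

\begin{proof}
A state factoring through ${\mathbb C}[K]$ coincides with $\varepsilon$
on ${\mathbb C}[G/K]$. So if $C(G)$ has a tracial state, then $G/K$ is
coamenable and the norms agree. Conversely, if they agree, then
$\varphi_K$ defines a tracial state on $C(G)$. In (ii), equality of the
norms would give a homomorphism $C(G)\to C(H)$. It would be injective,
forcing $H=G$.
\end{proof}

\begin{cor}
Assume $G$ is generated by a representation $U$ and its conjugate, with
$\dim H_U\ge2$. Then $\|\chi_U+\chi_U^*\|_{C(G)}\ge2\sqrt2$. Equality
holds if and only if $G$ is a free unitary quantum group $U_F^+$ and
$U$ is its fundamental representation.
\end{cor}

\begin{proof}
For a suitable matrix $F$, the quantum group $G$ is a closed quantum
subgroup of $U_F^+$ and $U$ is the restriction of the fundamental
representation \cite{VW}. Banica \cite{B1} proved that $C(U_F^+)$ is
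simple and that the fundamental character $\chi$ is a circular element
with $\varphi(\chi^*\chi)=1$. Hence $\|\chi+\chi^*\|=2\sqrt2$. Now
apply (\ref{monotone}) and Corollary \ref{traces}(ii) to the sum of the
fundamental representation and its conjugate.
\end{proof}

\subsection{Free Products}

Let $\C$ be as in Theorem \ref{free}, and suppose that $\C\subset\B$ is
not full. By Frobenius reciprocity the set
$$
N=\{s\in I\mid s\ne0,\ \B(\un,U_s)\ne0\}
$$
is then non-empty and closed under conjugation. Note that if
$\B(\un,U)\ne0$, then $\B(\un,X\otimes U\otimes\bar X)\ne0$ for any
non-zero $X$. Note also that if $U\in\C$ is isomorphic to $\un$ in
$\B$, then $U\otimes\bar U$ is simple in $\C$, so $U$ is invertible in
$\C$.

\begin{lem} \label{words}
For every letter $c$, the set $N$ contains a word of length at least
three which begins with $c$ and ends with $\bar c$.
\end{lem}

\begin{proof}
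It is enough to find one word of odd length in $N$. Its first and last
letters lie in the same subcategory, so we can then conjugate it
successively by letters from alternating subcategories, finishing
with~$c$.

Suppose there is no such word, and take $s\in N$. All non-trivial
simple subobjects of $U_s\otimes\bar U_s$ are words of odd length.
Hence $\dim\B(U_s)=\dim\B(\un,U_s\otimes\bar U_s)=1$, so $U_s\cong\un$
in $\B$. Therefore $U_s$, and with it every letter of $s$, is
invertible. We may assume that $\C_1$ does not have the fusion rules of
${\mathbb Z}/2{\mathbb Z}$. Replacing $s$ by $\bar s$ if necessary, we
may also assume that $s$ begins with a letter $a$ from $\C_1$. There is
a letter $b\ne\bar a$ in $\C_1$, and then $b\otimes a$ is a letter. So
$b\otimes s\otimes\bar b$ is a word of odd length in $N$, a
contradiction.
\end{proof}

The rest of the argument is a variation on that of Powers \cite{Po}.

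\medskip

\begin{proof}[Proof of Theorem \ref{free}]
A full inclusion preserves norms by (\ref{moments}). Conversely,
suppose the norms agree but the inclusion is not full. By Theorem
\ref{main} it is coamenable. Let $\zeta_n$ be the corresponding unit
vectors.

For a letter $c$ let $p_c$ be the projection onto the sum of the spaces
$\K^r$ over the words $r$ beginning with $c$. Take $t\in N$ as in Lemma
\ref{words} and a unit vector $\eta\in\B(\un,U_t)$, and put
$x=\pi(\eta,\eta)$. This is a contraction with
$(x\zeta_n,\zeta_n)\to1$, so $\|x^*\zeta_n-\zeta_n\|\to0$. If $r$ does
not begin with $c$, then all simple subobjects of $U_t\otimes U_r$ do.
Thus $x(1-p_c)=p_cx(1-p_c)$. With $\kappa=\|x(1-p_c)\|^2\le1$ we get
$$
\|(1-p_c)\zeta_n\|=\|(1-p_c)x^*p_c\zeta_n\|+o(1)\le\kappa^{1/2}\|p_c\zeta_n\|+o(1),
$$
whence
\begin{equation} \label{half}
\liminf_n\|p_c\zeta_n\|^2\ge\frac1{1+\kappa}\ge\frac12.
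\end{equation}
The projections $p_c$ are mutually orthogonal, so there are at most two
letters. Then each of $\C_1$ and $\C_2$ has exactly one letter, and by
assumption one of the two letters is not invertible.

In this case $t$ contains both letters, so $U_t$ is not invertible and
$\eta\eta^*\ne\iota$. Since $E$ is faithful, the scalar $E(\eta\eta^*)$
is less than one. For $r$ not beginning with $c$, the objects
$U_t\otimes U_r$ are now simple and pairwise non-isomorphic. By Lemma
\ref{expect} and (\ref{psiprod}) we have
$E(\eta\eta^*\otimes T)=E(\eta\eta^*)E(T)$ for $T\in\B(U_r)$. By
(\ref{inner}) this means that
$\|x\zeta\|^2=E(\eta\eta^*)\|\zeta\|^2$ for $\zeta\in(1-p_c)\K$. So
$\kappa<1$, and (\ref{half}) cannot hold for both letters.
\end{proof}

By Wang's description of the representations of free products \cite{W},
Theorem \ref{free} has the following meaning for quantum groups.
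Suppose ${\mathbb C}[H]$ is generated by non-trivial Hopf
$*$-subalgebras ${\mathbb C}[G_1]$ and ${\mathbb C}[G_2]$, not both of
dimension two, and $G_i$ is generated by a self-conjugate
representation $U_i$. Then ${\mathbb C}[H]$ is the free product of
these subalgebras if and only if $\chi_{U_1}+\chi_{U_2}$ has the same
norm in $C(H)$ as the sum of freely independent copies of the two
characters.

\end{document}
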